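# Completing almost disjoint families: a short proof of the Fuchino–Geschke–Guzmán–Soukup theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Geschke, Guzmán and Soukup proved one ZFC result and two consistency results about the number of sets needed to make an almost disjoint family maximal. We obtain all three from one elementary lemma about well-ordered sets of rationals and one finite support iteration. Length $\omega_1$ gives the first consistency result, and length $\omega_2$ gives the second.

## 1. Introduction

A family of infinite subsets of a countably infinite set is *almost disjoint* (ad) if distinct members have finite intersection. As usual, $\mathfrak a$ is the least size of an infinite maximal ad family, and $\mathfrak c=2^{\aleph_0}$.

Say that $\mathcal G$ *completes* $\mathcal F$ if $\mathcal F\cap\mathcal G=\emptyset$ and $\mathcal F\cup\mathcal G$ is a maximal ad family. This relation is symmetric. For an ad family $\mathcal F$ and an infinite cardinal $\mu$, put
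$$
\mathfrak a^+(\mathcal F)=\min\{|\mathcal G|:\mathcal G\text{ completes }\mathcal F\},\qquad
\mathfrak a^+(\mu)=\sup\{\mathfrak a^+(\mathcal F):|\mathcal F|\le\mu\}.
$$

The main theorem of [2], stated in its abstract, has three parts. They are Theorem 4.6, Corollary 4.3 and Theorem 4.4 of that paper.

**Main Theorem** (Fuchino, Geschke, Guzmán, Soukup).

- **(A)** For every infinite $\kappa\le\mathfrak c$ there is an ad family $\mathcal F$ of size $\mathfrak c$ with $\mathfrak a^+(\mathcal F)=\kappa$.
- **(B)** It is consistent that $\aleph_1=\mathfrak a<\mathfrak a^+(\aleph_1)=\mathfrak c$.
- **(C)** It is consistent that $\aleph_2=\mathfrak a=\mathfrak a^+(\aleph_1)<\mathfrak c$.

The body of [2] counts only infinite completions. This does not affect the theorem. The two conventions agree on families with no finite completion. A nonempty finite completion can be refined to one of size $\mathfrak a$, and $\mathfrak a\le\mathfrak a^+(\aleph_0)$, so $\mathfrak a^+(\mu)$ is unchanged.

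### Previous proofs

In [2], part (A) rests on Kunen's lemma that a subset of the binary tree with no infinite antichain is covered by finitely many branches. Part (C) uses an iteration of products of $\sigma$-centred posets over a model of $2^{\aleph_0}=2^{\aleph_1}=\aleph_3$.

Part (B) takes the most work, and is proved in a different model, the Cohen model. It uses:

1. a family of antichains coded by Cohen reals, such that every set almost disjoint from it is nowhere dense, even after further forcing [2, Theorem 3.4];
2. a Baire category bound [2, Theorem 2.4], together with the value of $\operatorname{cov}(\mathcal M)$ in that model;
3. Kunen's construction, under CH, of a Cohen-indestructible maximal ad family.

There is a second known route to (B). Kunen proved $\mathfrak a^+(\bar{\mathfrak o})=\mathfrak c$ [2, Theorem 4.1], where $\bar{\mathfrak o}$ is the least size of a maximal ad family of antichains of the tree. Leathrum [5] proved $\mathfrak a\le\bar{\mathfrak o}$, and obtained $\bar{\mathfrak o}=\aleph_1<\mathfrak c$ by a fusion argument for products of Sacks forcing. Guzmán, Hrušák and Téllez [3] later gave a general criterion for the existence of restricted maximal ad families of size $\aleph_1$. They also studied whether $\mathfrak a^+(\aleph_1)=\aleph_1<\mathfrak c$ is consistent, a question we do not address.

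### What is new

We show that (B) needs no construction of its own. It follows by applying the lemma that proves (A) inside the iteration that proves (C). None of items 1–3 is used, and neither is fusion or Kunen's tree lemma. Parts (B) and (C) become the cases $\lambda=\aleph_1$ and $\lambda=\aleph_2$ of one more general statement.

**Theorem 1.** Let $\lambda<\mathfrak c$ be a regular uncountable cardinal. There is a ccc forcing extension in which
$$
\mathfrak a=\mathfrak a^+(\mu)=\lambda<\mathfrak a^+(\lambda)=\mathfrak c
\qquad\text{for all infinite }\mu<\lambda .
$$

Several ingredients are borrowed. The ad family of convergent rational sequences is classical. The idea that a family complementary to the branches of a tree is hard to complete is Kunen's, and Lemma 2 is an order-theoretic variant of it. The iteration is the one used for (C) in [2], except that we take all ad families at every stage and do no cardinal arithmetic. The saving for (C) alone is therefore small. The main saving is that the separate proof of (B) disappears.

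Sections 2 and 3 contain the whole proof. Section 4 recovers the additional information that [2] gives about its particular models.

## 2. The lemma, and part (A)

We take $\mathbb Q$ as the underlying countable set. "Well-ordered" refers to the usual order of $\mathbb R$. A finite union of well-ordered sets is well-ordered. A well-ordered set is countable, because there is a rational between each point and its successor.

For each real $r$, let $S_r$ be the range of a strictly increasing sequence of rationals converging to $r$. Any choice of sequences will do. These sets are pairwise almost disjoint. For $K\subseteq\mathbb R$, put $\mathcal S_K=\{S_r:r\in K\}$.

**Lemma 2.** If $K\subseteq\mathbb R$ is not well-ordered and $\mathcal F$ completes $\mathcal S_K$, then $\mathfrak a^+(\mathcal F)=|K|$.

*Proof.* Since $\mathcal S_K$ completes $\mathcal F$, we have $\mathfrak a^+(\mathcal F)\le|K|$. Now let $\mathcal G$ be any completion of $\mathcal F$.

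Every $X\in\mathcal G$ is well-ordered. Indeed, a strictly decreasing sequence in $X$ would be almost disjoint from every member of $\mathcal F$ and from every $S_r$, contradicting the maximality of $\mathcal F\cup\mathcal S_K$.

It follows that
$$K_X=\{r\in K:S_r\cap X\text{ is infinite}\}$$
is well-ordered too. If $r_0>r_1>\cdots$ were in $K_X$, then points $x_n\in X\cap(r_{n+1},r_n)$ would form a decreasing sequence in $X$.

For $r\in K$, the set $S_r$ is almost disjoint from every member of $\mathcal F$, so it has infinite intersection with some member of $\mathcal G$. Thus $K=\bigcup_{X\in\mathcal G}K_X$. As $K$ is not well-ordered, $\mathcal G$ is infinite. As each $K_X$ is countable, $|K|\le|\mathcal G|$. ∎

**Proof of (A).** Choose $K\subseteq(-\infty,0)$ of size $\kappa$ containing all negative integers. Extend $\mathcal S_{\mathbb R}$ to a maximal ad family and remove $\mathcal S_K$. The remaining family $\mathcal F$ contains $\mathcal S_{[0,\infty)}$, so it has size $\mathfrak c$. By Lemma 2, $\mathfrak a^+(\mathcal F)=\kappa$. ∎

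## 3. The iteration, and parts (B) and (C)

We use two general facts about forcing [4, Chapters II and VIII].

- Finite support products of $\sigma$-centred posets are ccc, and finite support iterations of ccc posets are ccc. In particular, they preserve cardinals.
- After a finite support ccc iteration of regular uncountable length $\lambda$, every family of fewer than $\lambda$ subsets of $\mathbb Q$ belongs to an intermediate model.

For an ad family $\mathcal F$, let $\mathbb P(\mathcal F)$ be Solovay's almost disjoint forcing [6]. Its conditions are pairs $(s,E)$ of finite sets $s\subseteq\mathbb Q$ and $E\subseteq\mathcal F$, ordered by
$$
(t,E')\le(s,E)\iff t\supseteq s,\quad E'\supseteq E,\quad (t\setminus s)\cap\textstyle\bigcup E=\emptyset .
$$
Finitely many conditions with the same first coordinate have a common extension, so this poset is $\sigma$-centred. The union $D$ of the first coordinates in a generic filter has two properties.

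**(i)** *$D\cap A$ is finite for every $A\in\mathcal F$.* The conditions $(s,E)$ with $A\in E$ are dense, and each forces $D\cap A\subseteq s$.

**(ii)** *$D\cap X$ is infinite for every ground-model $X\subseteq\mathbb Q$ such that $X\setminus\bigcup E$ is infinite for all finite $E\subseteq\mathcal F$.* Any condition $(s,E)$ can be extended by adding to $s$ a new point of $X\setminus\bigcup E$.

**Proof of Theorem 1.** Perform a finite support iteration of length $\lambda$, with intermediate models $W_\alpha$ and final model $W_\lambda$. Over $W_\alpha$, force with the finite support product of the posets $\mathbb P(\mathcal F)$ for all ad families $\mathcal F\in W_\alpha$. Write $D_\alpha(\mathcal F)$ for the set added by the factor $\mathbb P(\mathcal F)$. The iteration is ccc, so $\lambda<\mathfrak c$ still holds in $W_\lambda$, where we now work.

**Claim.** If $\beta<\lambda$, then every ad family $\mathcal F\in W_\beta$ has a completion of size at most $\lambda$.

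Put $\mathcal F_\beta=\mathcal F$. For $\beta\le\alpha<\lambda$, obtain $\mathcal F_{\alpha+1}$ from $\mathcal F_\alpha$ by adding $D_\alpha(\mathcal F_\alpha)$ if this set is infinite, and adding nothing otherwise. Take unions at limits. The recursion up to $\alpha$ uses only $\mathcal F$ and the generic filter below $\alpha$, so $\mathcal F_\alpha\in W_\alpha$. By (i), each $\mathcal F_\alpha$ is ad.

Any infinite $X\subseteq\mathbb Q$ lies in some $W_\alpha$ with $\beta\le\alpha<\lambda$. Either $X$ has infinite intersection with a member of $\mathcal F_\alpha$, or, by (ii), it has infinite intersection with $D_\alpha(\mathcal F_\alpha)$. So $\mathcal F_\lambda$ is maximal, which proves the Claim.

*Families of size less than $\lambda$.* Such a family $\mathcal F$ lies in some $W_\alpha$ with $\alpha<\lambda$, so $\mathfrak a^+(\mathcal F)\le\lambda$ by the Claim. If $\mathcal F$ is infinite, then (ii) applies to $X=\mathbb Q$. Hence $D_\alpha(\mathcal F)$ is infinite, and by (i), $\mathcal F$ is not maximal. Therefore, for infinite $\mu<\lambda$,
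$$\lambda\le\mathfrak a\le\mathfrak a^+(\aleph_0)\le\mathfrak a^+(\mu)\le\lambda .$$

*Families of size $\lambda$.* For $\alpha<\lambda$, let $K_\alpha=\mathbb R\cap W_\alpha$, and choose $\mathcal S_{K_\alpha}$ in $W_\alpha$. By the Claim it has a completion $\mathcal F$ of size at most $\lambda$. By Lemma 2, $\mathfrak a^+(\mathcal F)=|K_\alpha|$. Since $\mathbb R=\bigcup_{\alpha<\lambda}K_\alpha$ and $\lambda<\mathfrak c$,
$$\mathfrak c=\sup_{\alpha<\lambda}|K_\alpha|\le\mathfrak a^+(\lambda)\le\mathfrak c .\qquad∎$$

**Proof of (B) and (C).** Start with any model of $\mathfrak c\ge\aleph_3$. Apply Theorem 1 with $\lambda=\aleph_1$ for (B), and with $\lambda=\aleph_2$ for (C). ∎

## 4. Complements

### 4.1. Prescribing the continuum and attaining the supremum

Suppose in Theorem 1 that the ground model also satisfies $\kappa=\mathfrak c=2^{<\lambda}$. Then we can keep $\mathfrak c=\kappa$.

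Fix $\mathcal S=\mathcal S_{\mathbb R}$ in the ground model. At each stage use only the ad families of the form $\mathcal E$ or $\mathcal S\cup\mathcal E$ with $|\mathcal E|<\lambda$. The recursion in the Claim adds fewer than $\lambda$ sets before any stage $\alpha<\lambda$, so it stays within this class. Thus the Claim holds for these families, and the argument for families of size less than $\lambda$ is unchanged.

By induction, each stage of the iteration has a dense subset of size at most $\kappa$. Indeed, a ccc poset of that size has at most $\kappa^\mu=\kappa$ nice names for subsets of $\mu\times\mathbb Q$, for infinite $\mu<\lambda$. So the next product has at most $\kappa$ factors, each of size at most $\kappa$. Finite supports preserve the bound at limits. Hence $\mathfrak c=\kappa$ in the final model.

The Claim gives a completion $\mathcal F$ of $\mathcal S$ of size at most $\lambda$, and Lemma 2 gives $\mathfrak a^+(\mathcal F)=\kappa=\mathfrak c$. For infinite $\mu<\lambda$, any countably infinite ad family attains $\mathfrak a^+(\mu)=\lambda$. So all these suprema are maxima, as they are written in the abstract of [2].

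The choices $(\lambda,\kappa)=(\aleph_1,\aleph_2)$ and $(\aleph_2,\aleph_3)$ give exactly the values of $\mathfrak a$, $\mathfrak a^+(\aleph_1)$ and $\mathfrak c$ obtained in [2].

### 4.2. The Cohen model

The Main Theorem no longer needs Theorems 3.1 and 4.2 of [2], but they too have a short proof, with no coding.

Call $X\subseteq 2^{<\omega}$ *dense above* $t$ if every extension of $t$ has an extension in $X$. Call it *nowhere dense* if there is no such $t$. Write $[t]=\{x\in2^\omega:t\subseteq x\}$. Recall that $\operatorname{non}(\mathcal M)$ is the least size of a nonmeagre subset of $2^\omega$, and $\operatorname{cov}(\mathcal M)$ is the least number of meagre sets covering $2^\omega$.

**Proposition 3.** There is an ad family $\mathcal F$ of antichains of $2^{<\omega}$, of size $\operatorname{non}(\mathcal M)$, with the following properties.

1. In every forcing extension in which ground-model nonmeagre sets stay nonmeagre, every set almost disjoint from all members of $\mathcal F$ is nowhere dense.
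2. If $\operatorname{non}(\mathcal M)<\operatorname{cov}(\mathcal M)$, then $\mathfrak a^+(\mathcal F)\ge\operatorname{cov}(\mathcal M)$.

*Proof.* For $x\in2^\omega$, let
$$C_x=\{(x{\restriction}n)^\frown(1-x(n)):n\in\omega\}.$$
Leathrum [5] calls this the "hair" of $x$. These sets are pairwise almost disjoint antichains. Take a nonmeagre set $N$ of size $\operatorname{non}(\mathcal M)$ that is closed under finite changes, and put $\mathcal F=\{C_x:x\in N\}$.

(1) In such an extension, closure under finite changes makes $N$ nonmeagre in every $[t]$. Suppose $X$ is dense above $t$. Given $s\supseteq t$, there are arbitrarily long $u\in X$ properly extending $s$. Changing the last bit of $u$ gives $u'\supseteq s$ with $u\in C_x$ for all $x\in[u']$. So for each $m$, the set of $x\in[t]$ such that $C_x\cap X$ has a node of length greater than $m$ is open and dense in $[t]$. Some $x\in N$ lies in all these sets, and then $C_x\cap X$ is infinite.

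(2) Let $\mathcal G$ complete $\mathcal F$. By (1), each $X\in\mathcal G$ is nowhere dense. If $t$ has no extension in $X$, then $C_x\cap X$ is finite for all $x\in[t]$. So $\{x:C_x\cap X\text{ is infinite}\}$ is nowhere dense in $2^\omega$. By maximality, these sets cover $2^\omega\setminus N$. Hence $\operatorname{cov}(\mathcal M)\le|\mathcal G|+|N|$, which gives (2). ∎

Part (1) is [2, Theorem 3.1]. Adding $\kappa\ge\aleph_2$ Cohen reals forces $\operatorname{non}(\mathcal M)=\aleph_1$ and $\operatorname{cov}(\mathcal M)\ge\kappa$ [1, §11.3]. Part (2), applied in that extension, gives $\mathfrak a^+(\aleph_1)\ge\kappa$, which is [2, Theorem 4.2].
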